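# Vanishing and growth in Kontsevich's formula with multiple cross-ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldner's general Kontsevich's formula is a recursion for the number of rational plane curves that satisfy point, curve and cross-ratio conditions. We determine exactly which terms of this recursion vanish, and we solve it up to an exponential factor. Both results hold in $\mathbb P^r$ for every $r\ge2$, in every positive degree and for every collection of cross-ratios. The number $N$ of curves of degree $d$ is nonzero if and only if three combinatorial conditions hold. In that case
$$(d/500r^2)^k\le N\le 4^l(rd)^k,$$
where $l$ is the number of cross-ratios and $k$ is the number of moduli left to the marked points. The lower bound combines the recursion with a degeneration to inseparable maps in positive characteristic.

## Introduction

Fix $r\ge2$. We count maps $f:\mathbb P^1\to\mathbb P^r$ of degree $d$ with $m$ marked points $x_i$, up to isomorphism, subject to two kinds of conditions. The point $f(x_i)$ must lie on a general linear space of codimension $c_i$, and $l$ given quadruples of marks must have prescribed general cross-ratios. A mark with $c_i=0$ is called *free*. Put $k=m-3-l$. There is a finite number $N$ of such maps when
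$$\sum_i c_i=(r+1)d+r+k.\tag{1}$$

For $r=2$ and $l=0$, Kontsevich's formula [KM] computes $N$. Goldner extended it to any number of cross-ratios [Go1, Theorem 4.4 and Corollary 4.5]. His formula writes $N$ as a sum of products of counts with fewer cross-ratios. It is proved for tropical curves, and Tyomkin's theorem [Ty] transfers it to algebraic curves when the incidence conditions are points.

The sum can have exponentially many terms, and many of them are zero. The recursion does not show which ones until it has been carried out to the end.

> Which terms of the general Kontsevich's formula vanish, and how large is its solution?

The answer involves the following conditions.

- **(A1)** Any $t\ge1$ of the cross-ratios together contain at least $t+3$ marks.
- **(A2)** Any $t$ free marks together occur in at least $t$ cross-ratios.
- **(A3)** Any $d+2$ marks satisfy $\sum(r-c_i)\ge r-d$.

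Condition (A3) is empty for $d\ge r$.

**Theorem** (see Theorem 4.1). *Let $d\ge1$. If one of (A1)–(A3) fails, then $N=0$. Otherwise*
$$\Big(\frac{d}{500r^2}\Big)^k\le N\le 4^l(rd)^k .$$

Thus every nonzero count satisfies $\log N=k\log d+O_r(m)$, uniformly in the cross-ratios.

Later work has extended the recursion to Hirzebruch surfaces [Eb] and has counted space curves by floor diagrams [Go2]. The closest precedents for our theorem concern $d=0$ or $l=0$.

For $d=0$, the numbers are the cross-ratio multiplicities among Goldner's initial values. They are positive exactly when (A1) holds, by Jordán–Kaszanitzky [JK] and Brakensiek–Eur–Larson–Li [BELL]. From [BELL] we take the idea of using the GM-MDS theorem of coding theory. Our upper bound is a Bézout estimate in the manner of [Si1, BELL].

For $l=0$, the growth of the plane numbers was found by Di Francesco and Itzykson [DFI]. Space curves through points are treated in [BM], and [Zi] discusses upper bounds and conjectures for $\mathbb P^r$. For general $r$, I know of no earlier lower bound of the above strength, even without cross-ratios.

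Let $l'$ be $l$ minus the number of free marks. The lower bound has three ingredients.

1. **Inseparable curves.** Suppose $l'$ is comparable to $d$. We specialize to a characteristic $q$ of the same order, and to a map that factors through Frobenius. This one solution has multiplicity $q^k$. The same argument with $q=1$ proves the nonvanishing criterion.
2. **Creating cross-ratios.** If $l'$ is small, we exchange $r+2$ point conditions for a new cross-ratio. This does not increase $N$.
3. **Splitting curves.** After three exchanges, the recursion has about $2^k$ nonzero terms in which both factors have half the size. This allows an induction.

### Organization of the paper

Section 1 introduces the numbers and the notion of a frame. Section 2 treats steps 2 and 3, and Section 3 treats step 1. The main theorem is proved in Section 4.

## 1. Preliminaries

### The numbers of interest

**Definition 1.1** (Counting problems). A *problem* $\mathcal P$ consists of

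- a degree $d\ge0$ and a set $M$ of $m\ge3$ marks,
- integers $0\le c_i\le r$ for $i\in M$,
- a list $\Lambda$ of $l$ four-element subsets of $M$, called *cross-ratios*,

such that (1) holds. We put
$$N(\mathcal P)=\int_{\overline M_{0,M}(\mathbb P^r,d)}\prod_{i\in M}H_i^{c_i}\prod_{\lambda\in\Lambda}X_\lambda .$$
Here $H_i$ is the pull-back of a hyperplane under $\operatorname{ev}_i$, and $X_\lambda$ is the pull-back of a point of $\overline M_{0,\lambda}\cong\mathbb P^1$.

The classes $H_i$ and $X_\lambda$ are base-point-free. By generic smoothness and Kleiman's theorem, $N(\mathcal P)$ is the count of the introduction, and each solution has multiplicity one (compare [FP]). Replacing a linear space by a general translate of a subvariety multiplies the count by its degree, so curve conditions are included.

**Notation 1.2.** A *point mark* is a mark with $c_i=r$. The set of non-free marks is $I$, so $\#I=k+3+l'$. We write $K[t]_n$ for the space of polynomials of degree at most $n$.

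**Lemma 1.3** (Specialization). *Let $K$ be any algebraically closed field. Fix distinct positions in $K$ for three marks, values $b_\lambda\in K$, and linear forms $\ell_{i1},\dots,\ell_{ic_i}$ on $K^{r+1}$ for each $i$. Consider the equations*
$$\ell_{i\alpha}(f(x_i))=0,\qquad \operatorname{cr}_\lambda(x)=b_\lambda\tag{2}$$
*in $f\in\mathbb P(K[t]_d^{r+1})$ and the remaining positions $x_i\in K$, with all $x_i$ distinct. The multiplicities of the isolated solutions add up to at most $N(\mathcal P)$. Equality holds for general data over $\mathbb C$.*

*Proof.* Take general data over $\mathbb C$. The cross-ratio equations define a smooth variety of dimension $k$, or the empty set.

Suppose a solution $f$ has $e\ge1$ base points. Removing them gives a member of a family of dimension $\sum c_i-(r+1)e$ that satisfies incidence conditions of codimension at least $\sum c_i-re$. Kleiman's theorem excludes this. Hence there are exactly $N(\mathcal P)$ solutions, all reduced.

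The data are parametrized by an open subset of an affine space over $\mathbb Z$, and there are as many equations as unknowns. The scheme of isolated solutions is therefore quasi-finite and flat over the parameter space. Over the strict henselization at any parameter value, the special fiber extends to a finite flat open subscheme. So its length is at most that of the generic fiber. ∎

### Frames

**Definition 1.4** (Frames). A set $S$ of $k+3$ marks is a *frame* if (A1) holds and there is a bijection $\Lambda\to M\setminus S$ that sends each cross-ratio to one of its own marks. A frame is *good* if it contains no free mark.

If $\mathcal P$ has a good frame with $\nu$ point marks, then $\sum c_i\ge k+3+(r-1)\nu$, and (1) gives
$$d+1>\nu/3.\tag{3}$$

We use the following strong form of the GM-MDS theorem.

**Theorem 1.5** (Lovett [Lo, Theorem 1.7]). *Let $v_1,\dots,v_p\in\{0,1\}^{n-1}\times\mathbb N$ have coordinate sums $|v_i|<h$. Suppose that*
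$$\sum_{i\in J}(h-|v_i|)+\big|\min_{i\in J}v_i\big|\le h$$
*for all nonempty $J$, where the minimum is taken coordinatewise. Then, for any field $K$ and variables $y_1,\dots,y_n$, the polynomials*
$$t^e\prod_\alpha(t-y_\alpha)^{v_i(\alpha)},\qquad 1\le i\le p,\quad 0\le e<h-|v_i|,$$
*are linearly independent over $K(y)$.*

For $x\in K^M$ with distinct coordinates, let $T(x)\subset K^M$ be the common kernel of the differentials of the cross-ratios in $\Lambda$. Let $R_n(x)\subset K^M$ be the space of vectors $(h(x_i))_i$ with $h\in K[t]_n$. Invariance under $\mathrm{PGL}_2$ gives $R_2(x)\subset T(x)$.

**Lemma 1.6.** *Let $I'$ be a set of $k+3+j$ marks that contains a frame, and let $x$ be general. In any characteristic, $T(x)$ has dimension $k+3$, it restricts injectively to $K^{I'}$, and*
$$T(x)|_{I'}\cap R_{j+2}(x)|_{I'}=R_2(x)|_{I'}.$$

*Proof.* Regard a differential with simple poles at the $x_i$ as a linear form on $K^M$, through its residues. Up to a scalar, $d\operatorname{cr}_\lambda$ is the only form supported on $\lambda$ that kills $R_2(x)$. It therefore corresponds to $dt/\prod_{i\in\lambda}(t-x_i)$.

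By the residue theorem, the $k$ differentials $t^e\,dt/\prod_{i\in I'}(t-x_i)$ with $0\le e<k$ kill $R_{j+2}(x)$. It suffices to show that these $l+k=m-3$ differentials are independent, for then their common kernel is $R_2(x)$.

Multiply by $\prod_{i\in M}(t-x_i)$ to obtain binary forms of degree $m-4$. The last $k$ forms span those that vanish at the marks outside $I'$ and to order $j$ at infinity. By projective invariance we may replace infinity by a further general point.

Apply Theorem 1.5 with $h=m-3$ to the vectors $(\mathbf 1_{M\setminus\lambda},0)$ and, if $k>0$, the vector $(\mathbf 1_{M\setminus I'},j)$. Its hypotheses become
$$\#\bigcup_{\lambda\in J}\lambda\ge\#J+3,\qquad \#\Big(I'\cup\bigcup_{\lambda\in J}\lambda\Big)\ge\#J+k+3$$
for nonempty $J\subset\Lambda$. Both hold because $I'$ contains a frame. ∎

**Lemma 1.7.** *Let $Z$ be a general fiber of the cross-ratio map $\overline M_{0,M}\to(\mathbb P^1)^\Lambda$.*

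(a) *A set $S$ of $k+3\ge3$ marks is a frame if and only if the forgetful map $Z\to\overline M_{0,S}$ is surjective.*

(b) *If (A1) and (A2) hold, then a good frame exists, and it can be chosen to contain any given non-free mark.*

*Proof.* (a) For a frame, Lemma 1.6 with $j=0$ shows that $\overline M_{0,M}\to\overline M_{0,S}\times(\mathbb P^1)^\Lambda$ is generically étale.

Conversely, suppose this map is surjective. Let $U$ be the union of a nonempty subfamily $J\subset\Lambda$. Then $\overline M_{0,U}$ dominates $(\mathbb P^1)^J$, and $\overline M_{0,S\cup U}$ dominates $\overline M_{0,S}\times(\mathbb P^1)^J$. Comparing dimensions gives (A1) and $\#(U\setminus S)\ge\#J$. Hall's theorem provides the bijection.

(b) The sets of marks that can be matched to distinct cross-ratios containing them are the independent sets of a transversal matroid. By (A1), the complement of any one mark has rank $l$. By (A2), the free marks are independent. Extend them to a basis that avoids the given mark, and take the complement. ∎

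## 2. Splitting curves and creating cross-ratios

### Splits of conditions

**Construction 2.1** (Splits). Following [Go1], call $M=M_1\sqcup M_2$, with both parts of size at least two, a *split* for a list of cross-ratios if none of them has exactly two marks in $M_1$. Add a new mark $*$ to each side. Assign each cross-ratio to the side that contains at least three of its marks, and replace a mark from the other side by $*$. These are the *adapted* cross-ratios.

Now fix $\lambda_0\in\Lambda$ and divide it into two pairs. Take a split for $\Lambda\setminus\lambda_0$ with the first pair in $M_1$ and the second in $M_2$. There are unique integers $0\le c\le r$ and $d_1,d_2$ such that (1) holds on both sides when $*$ has codimension $c$ on the first side and $r-c$ on the second. They satisfy $d_1+d_2=d$ and $k_1+k_2=k$. If $d_1,d_2\ge0$, we obtain two problems $\mathcal P_1,\mathcal P_2$.

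**Proposition 2.2** (The recursion). *Summing over these splits,*
$$N(\mathcal P)=\sum N(\mathcal P_1)\,N(\mathcal P_2).\tag{4}$$

This is the algebro-geometric form of Goldner's formula, and for $d=0$ it appears in [GGS]. It follows from the splitting axiom of [KM], and I claim no novelty for it.

*Proof.* The class $X_{\lambda_0}$ is the sum of the boundary divisors that separate the two pairs. On such a divisor, a cross-ratio with two marks on each side is constant, so its class restricts to zero. Every other cross-ratio restricts to its adapted version. Now insert the class $\sum_cH^c\otimes H^{r-c}$ of the diagonal. ∎

**Lemma 2.3** (Lifting splits from a frame). *Let $B_1,\dots,B_t$ be disjoint subsets of a frame $S$, each of size at least two, which together omit at least two marks of $S$. Then there are disjoint sets $P_i\subset M$ with $P_i\cap S=B_i$ such that, for each $i$,*

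- *$P_i\sqcup(M\setminus P_i)$ is a split for $\Lambda$;*
- *$B_i\cup\{*\}$ and $(S\setminus B_i)\cup\{*\}$ are frames for the two lists of adapted cross-ratios.*

*Proof.* The general fiber $Z$ of Lemma 1.7 has pure dimension $k$ and meets all boundary strata properly. Consider the stratum of $\overline M_{0,S}$ where the $B_i$ lie on $t$ tails attached to one component, and let $z$ be a general point of it. The preimage of this stratum is a union of strata of codimension $t$. So the fiber of $Z$ over $z$ is finite and nonempty.

Take a curve in this fiber, and choose one of its nodes over each node of $z$. These nodes cut off disjoint sets $P_i$ with $P_i\cap S=B_i$.

The boundary divisor $\Delta$ given by $P_i$ meets $Z$, on which all cross-ratios have general values. Hence $P_i$ defines a split, and $Z\cap\Delta=Z_1\times Z_2$, where $Z_1,Z_2$ are general fibers for the adapted cross-ratios. This product has pure dimension $k-1$. Its map to the $(k-1)$-dimensional variety
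$$\overline M_{0,B_i\cup*}\times\overline M_{0,(S\setminus B_i)\cup*}$$
has a finite nonempty fiber, so it is surjective. Both factors are therefore surjections between spaces of equal dimension, and Lemma 1.7(a) applies. ∎

### Exchanging points for a cross-ratio

We recall Gathmann's formula [Ga, Theorem 2.6], which for hyperplanes builds on [Va]. Fix a hyperplane $Y\subset\mathbb P^r$. For $\alpha\in\mathbb N^M$, let $\overline M_\alpha$ be the closure of the locus of maps from smooth curves, not contained in $Y$, with $f^*Y\ge\sum\alpha_ix_i$. If $\sum\alpha_i\le d$, then
$$(\alpha_i\psi_i+H_i)\cdot[\overline M_\alpha]=[\overline M_{\alpha+e_i}]+\sum\Big(\prod_\beta\mu_\beta\Big)[\text{comb locus}].\tag{5}$$
A comb consists of a curve of degree $d_0$ in $Y$ that carries the mark $i$, together with external curves attached to it with contact orders $\mu_\beta\ge1$. The sum runs over the combs for which $d_0+\sum\mu_\beta$ equals the sum of the entries of $\alpha$ over the marks on the internal curve.

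**Proposition 2.4** (Exchange). *Let $d\ge r+1$ and let $S$ be a good frame. Let $B\subset S$ consist of $r+2$ point marks, and let $u,v,w$ be three further point marks of $S$. Suppose that a set $P\supset B$ as in Lemma 2.3 has only free marks outside $B$.*

*Define a problem $\mathcal P'$ of degree $d-r+1$ on $(M\setminus P)\cup\{*\}$, with $c_*=r-1$, the adapted cross-ratios, and the new cross-ratio $\{*,u,v,w\}$. Then $S\setminus B$ is a good frame of $\mathcal P'$, and*
$$N(\mathcal P)\ge N(\mathcal P').$$

*Proof.* We have $k'=k-r-2$, and both sides of (1) decrease by $r^2+r+1$. The assertion about the frame follows from Lemma 1.7(a).

Apply (5) once at each mark of $B$. The product $\prod_{i\in B}H_i$ is then represented by an effective cycle that contains the following comb locus. The internal curve has degree $r-1$ and carries $P$. There is one external curve, which is tangent to $Y$ and carries $M\setminus P$. All remaining factors in $N(\mathcal P)$ are base-point-free, so we may discard the other components.

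On the internal side, $B\cup\{*\}$ is a frame. Imposing the cross-ratios and forgetting the free marks therefore contributes a positive integer factor. The classes $H_i^{r-1}$ for $i\in B$ select the unique rational normal curve in $Y$ through $r+2$ general points. The node sweeps out this curve, whose class is a positive multiple of a line.

Let $\Gamma$ be the product of the incidence classes of $M\setminus P$ and the adapted cross-ratios on the external side. We have shown that
$$N(\mathcal P)\ge\int_{\overline M_{2e_*}}H_*^{r-2}\,\Gamma .$$
The external degree is at least two, so two more applications of (5) give
$$[\overline M_{2e_*}]=H_*(\psi_*+H_*-\Delta_0).$$
Here $\Delta_0$ is the sum of the boundary divisors on which $*$ lies on a side of degree zero. It remains to compare $\psi_*+H_*-\Delta_0$ with $X_{\{*,u,v,w\}}$ on the curve class $\Gamma'=H_*^{r-1}\Gamma$, which is nonnegative on effective divisors.

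The class $\psi_*$ is the sum of the boundary divisors that separate $*$ from $v,w$. Those with $u$ on the side of $*$ add up to $X_{\{*,u,v,w\}}$. Consider a summand of $\Delta_0$. If its degree zero side contains $u$, $v$ or $w$, then it has degree zero on $\Gamma'$, because $H^{r-1}H^r=0$. Otherwise it is one of the remaining summands of $\psi_*$. Hence
$$(\psi_*+H_*-\Delta_0)\cdot\Gamma'\ge X_{\{*,u,v,w\}}\cdot\Gamma'=N(\mathcal P').\qquad∎$$

### Many splits of equal size

From now on put $s=r+2$ and $a=3s+4=3r+10$.

**Proposition 2.5.** *Suppose $\mathcal P$ has a good frame with exactly $\nu$ point marks, where $\nu>a^2$ and $\nu\ge s(l'+5)+3$. Then $N(\mathcal P)$ is bounded below by a sum of at least $2^{k-3s}/\nu$ products $N(\mathcal P_1)N(\mathcal P_2)$. In each product $k_1+k_2=k-3s$, and $\mathcal P_i$ has a good frame with $\nu_i$ point marks, where*
$$(\nu-a)/2\le\nu_i\le\nu/2.$$

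*Proof.* Fix point marks $u,v,w$ in the frame. We apply Proposition 2.4 three times with these marks.

After $t\le2$ exchanges, the frame contains $\nu-st$ point marks, and there are $l'+t$ non-free marks outside it. Since $\nu-st-3\ge s(l'+t+1)$, we can choose $l'+t+1$ disjoint sets of $s$ point marks in the frame that avoid $u,v,w$. Their lifts from Lemma 2.3 are disjoint, so one of them acquires only free marks. The degree is at least $r+1$ by (3). Thus the next exchange is possible.

The resulting problem $\mathcal P^*$ has three new marks $y_1,y_2,y_3$ and three new cross-ratios $\{y_i,u,v,w\}$. Let $\Lambda^*$ be the list of its other cross-ratios. By Lemma 1.7(a), adding $y_1,y_2,y_3$ to its frame gives a frame $S^*$ for $\Lambda^*$. This frame has $k-3s+6$ marks, none of them free.

The product of the three new classes is the pull-back of a point of $\overline M_{0,6}$. So we may replace the new cross-ratios by
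$$\{u,v,w,y_1\},\qquad\{u,v,y_1,y_2\},\qquad\{u,y_1,y_2,y_3\},$$
whose product is the same class. Apply (4) to the middle one, with the pairs $uv$ and $y_1y_2$.

Let $S^*=S_1\sqcup S_2$ be any partition with $u,v,w\in S_1$ and $y_1,y_2,y_3\in S_2$. Lemma 2.3, applied to $\Lambda^*$, lifts it to a split. The other two new cross-ratios adapt to $\{u,v,w,*\}$ and $\{*,y_1,y_2,y_3\}$. It follows that $S_i$ is a good frame of $\mathcal P_i$, whatever the codimension at $*$ is. Different partitions give different splits.

Apart from the six distinguished marks, $S^*$ contains $\mu=\nu-a+1$ point marks. Put $\lfloor\mu/2\rfloor$ of them into $S_1$ and the rest into $S_2$, and distribute all other marks arbitrarily. Since $\binom{\mu}{\lfloor\mu/2\rfloor}\ge2^\mu/(\mu+1)$, there are at least $2^{k-3s}/\nu$ choices. They satisfy the bounds on $\nu_i$. The computation leading to (3) shows that the $d_i$ are positive, so all these splits occur in (4). ∎

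## 3. Multiplicities of inseparable curves

In this section $d\ge1$ and (A1)–(A3) hold. Then $l'\ge0$, and we put
$$j=\min(l',2d-2).$$
We work in one of two settings:

- $q=1$ and $K=\mathbb C$;
- $q$ is a prime with $2rq\le j+2$, and $K=\overline{\mathbb F}_q$.

Put $b=j+2-2q$, and let $\phi:\mathbb P^1\to\mathbb P^1$ be the map $t\mapsto t^q$.

**Lemma 3.1.** *If $I'$ has $k+3+j$ marks and contains a frame, then for general $x$,*
$$T(x^q)|_{I'}+R_{j+2}(x)|_{I'}=K^{I'}.$$

*Proof.* For $q=1$ this follows from Lemma 1.6 by counting dimensions.

Let $q$ be prime. Treat the $x_i$ as variables and put $X_i=x_i^q$. For $0\le\alpha<q$, let $n_\alpha$ be the number of $\beta\ge0$ with $\alpha+q\beta\le j+2$. Then $n_0\ge3$ and $\sum n_\alpha=j+3$. By Lemma 1.6, the space
$$W=T(X)|_{I'}+R_{n_0-1}(X)|_{I'}$$
has dimension $k+n_0$. It is defined over $K(X)$.

Form a square matrix from a basis of $W$ over $K(X)$ and the rows $(x_i^\alpha X_i^\beta)_{i\in I'}$ with $1\le\alpha<q$ and $0\le\beta<n_\alpha$. Laplace expansion writes its determinant as
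$$\sum\pm\det(W|_{A_0})\prod_{\alpha=1}^{q-1}\Big(\operatorname{Vand}(X_i:i\in A_\alpha)\prod_{i\in A_\alpha}x_i^\alpha\Big).$$
The sum is over the partitions $I'=A_0\sqcup\dots\sqcup A_{q-1}$ with $\#A_\alpha=n_\alpha$ for $\alpha\ge1$, and $\operatorname{Vand}$ is the Vandermonde determinant.

Different partitions give different monomials in $x$ with all exponents less than $q$. Such monomials are independent over $K(X)$. Some maximal minor of $W$ is nonzero, so the determinant is nonzero. ∎

A bundle on $\mathbb P^1$ is *balanced* if the degrees of its summands differ by at most one. A *positive modification* allows a simple pole at one point in one direction. For a general direction, it raises the degree of a smallest summand by one.

We use the following facts about the normal bundle $N_g$ of a general immersion $g:\mathbb P^1\to\mathbb P^r$ of degree $\delta$.

- For $\delta=1$ it is $\mathcal O(1)^{r-1}$.
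- For $\delta\ge r$ it is balanced, unless the characteristic is two and $\delta\not\equiv1\pmod{r-1}$ [LV, Theorem 1.4].
- For $\delta<r$ over $\mathbb C$, the curve is rational normal in its span, and $N_g=\mathcal O(\delta+2)^{\delta-1}\oplus\mathcal O(\delta)^{r-\delta}$.

**Lemma 3.2.** *There is an immersion $g$ of some degree $\delta\ge1$ such that $\rho=d-\delta q$ satisfies $\rho\le b\le2\rho$ and the following holds. The bundle $\mathcal N$ obtained from $\phi^*N_g(\rho)$ by $2\rho-b$ general positive modifications is balanced, unless $q=1$, $d<r$ and $l'\le d-2$. In that case*
$$\mathcal N=\mathcal O(d+2)^{d-j-1}\oplus\mathcal O(d+1)^j\oplus\mathcal O(d)^{r-d}.\tag{6}$$

*Proof.* Let $q$ be prime. Since $d-q\ge b/2$, there is a largest $\delta\ge1$ with $\delta\equiv1\pmod{r-1}$ and $\rho\ge b/2$. Then $\rho<b/2+(r-1)q\le b$. The bundle $N_g$ is balanced, and its degree $(r+1)\delta-2$ is divisible by its rank. So all its summands are equal. The same holds for $\phi^*N_g(\rho)$, and $\mathcal N$ is balanced.

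Let $q=1$, so that $b=j$. Take $\rho=\min(j,d-1)$. If $\delta=1$ or $\delta\ge r$, then $N_g$ is already balanced. Otherwise $\rho=j=l'\le d-2$, and we make $j$ modifications of
$$\mathcal O(d+2)^{d-j-1}\oplus\mathcal O(d)^{r-d+j}.$$
The result is balanced if $d\ge r$, and is (6) if $d<r$. ∎

**Proposition 3.3.** $N(\mathcal P)\ge q^k$.

*Proof.* **Step 1: the marks.** By Lemma 1.7(b), choose a good frame $S$ that contains a point mark if there is one. We claim that some set $I'$ of size $k+3+j$, with $S\subset I'\subset I$, contains all point marks.

If $j=l'$, take $I'=I$. Otherwise $l'\ge2d-1$. If there are $n$ point marks, then $\sum c_i\ge k+3+l'+(r-1)n$, and (1) gives $n\le d$. So at most $d-1\le j$ point marks lie outside $S$, which proves the claim.

Put $c_i'=c_i-1$ for $i\in I'$, and $c_i'=c_i$ otherwise. Then
$$0\le c_i'\le r-1,\qquad\sum c_i'=(r+1)d+r-3-j=\chi(\mathcal N).\tag{7}$$

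Fix a general $x\in K^M$. Let $T_0(x)\subset T(x)$ consist of the vectors that vanish at three chosen marks. It has dimension $k$, and $T(x)=T_0(x)\oplus R_2(x)$.

**Step 2: a vector bundle.** Take $g$ and $\rho$ from Lemma 3.2, and write $g$ as a vector of polynomials. Put $F(t)=g(t^q)$ and
$$E=F^*T_{\mathbb P^r}=\mathcal O(\delta q)^{r+1}/\mathcal O\cdot F .$$
The vector $\tau(t)=g'(t^q)$ spans a subbundle $\mathcal O(2q)\subset E$ with quotient $\phi^*N_g$. Let $V$ be a complement of $K[t]_\rho\cdot F$ in $K[t]_d^{r+1}$. Then $V\cong H^0(E(\rho))$.

Let $G_0=\prod_{\alpha=1}^\rho(1-z_\alpha t)$ with general $z_\alpha$, and let $G_1$ be the product of its first $b-\rho$ factors. Denote their divisors by $D_0\supset D_1$. Since $H^1(E)=0$, a section $\sigma_0\in V$ can take arbitrary values on $D_0$. Choose nonzero multiples of $\tau$ on $D_1$, and general values on $D_0\setminus D_1$.

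Let $\widetilde E$ be the positive modification of $E(D_0)$ at each point of $D_0$ in the direction of $\sigma_0$. There is an exact sequence
$$0\to L\to\widetilde E\to\mathcal N\to0,\qquad L=\mathcal O(2q)(D_0+D_1),$$
with $\mathcal N$ as in Lemma 3.2. We have $H^1(L)=0$, and the sections of $L$ are the $h\tau/(G_0G_1)$ with $h\in K[t]_{j+2}$.

Now vary $(G,\sigma)\in K[t]_\rho\oplus V$. The derivatives of $\sigma/G$ at $(G_0,\sigma_0)$ are
$$\dot\sigma/G_0-\sigma_0\dot G/G_0^2.\tag{8}$$
They fill $H^0(\widetilde E)$. Indeed, the first term gives all of $H^0(E(D_0))$, and $\dot G$ can take arbitrary values on $D_0$.

**Step 3: the incidence conditions.** Choose $c_i'$ general linear forms on the fiber $\mathcal N_{x_i}$ for each $i$. We claim that together they are independent on $H^0(\mathcal N)$.

Write $\mathcal N=\bigoplus_\alpha\mathcal O(n_\alpha)$. All $n_\alpha$ are at least $-1$, by (7) and Lemma 3.2. By Rado's theorem on independent transversals, it suffices to show for each set $A$ of marks that $\sum_{i\in A}c_i'$ is at most the rank of evaluation at $A$. That is, we need
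$$\sum_{i\in A}c_i'\le\sum_\alpha\min(n_\alpha+1,\#A).$$
If $\mathcal N$ is balanced, the right side is $\min((r-1)\#A,\chi(\mathcal N))$, and (7) gives the inequality. The same applies to (6) unless $\#A=d+2$. In that case $I'=I$, we may assume $A\subset I$, and the inequality is exactly (A3).

For each $i\in I'$, add one linear form on $E_{x_i}$ that does not vanish on $\tau(x_i)$. We now have $c_i$ forms $\ell_{i\alpha}$ on $K^{r+1}$, all vanishing on $F(x_i)$. Define
$$\Phi(G,\sigma,u)=\Big(\ell_{i\alpha}\big(\sigma(x_i)/G(x_i)+u_i\tau(x_i)\big)\Big)_{i,\alpha}$$
near the point $o=(G_0,\sigma_0,0)$ of $\mathbb P(K[t]_\rho\oplus V)\times T_0(x^q)$. By (1), its source and target have the same dimension.

We claim that $\Phi$ is étale at $o$. By (8), the differential is surjective onto the coordinates that come from $\mathcal N$. These coordinates vanish on $H^0(L)\oplus T_0(x^q)$. So it remains to show that
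$$T_0(x^q)|_{I'}+\Big\{\Big(\frac{h(x_i)}{G_0(x_i)G_1(x_i)}\Big)_{i\in I'}:h\in K[t]_{j+2}\Big\}=K^{I'}.$$
This is an open condition on the $z_\alpha$. When all $z_\alpha$ are zero, it follows from Lemma 3.1 and the inclusion $R_2(x^q)\subset R_{j+2}(x)$. The claim follows.

**Step 4: the multiplicity.** Choose linear forms $\ell'_{i\alpha}$ with $\ell'_{i\alpha}(F(x_i))=-\Phi(o)_{i\alpha}$. Consider the system (2) over $K(\varepsilon)$, with the forms $\ell_{i\alpha}+\varepsilon^q\ell'_{i\alpha}$ and the cross-ratios of $x$. Write its unknowns as
$$f=GF+\varepsilon^q\sigma,\qquad x_i+\varepsilon v_i,$$
where $v_i=0$ at the three fixed marks. For $\varepsilon\ne0$ this is a change of coordinates. In both of our settings,
$$F(x_i+\varepsilon v_i)=g(x_i^q+\varepsilon^qv_i^q)=F(x_i)+\varepsilon^qv_i^q\tau(x_i)+O(\varepsilon^{q+1}).$$

Divide the incidence equations by $\varepsilon^qG(x_i)$ and the cross-ratio equations by $\varepsilon$. They are then regular at $\varepsilon=0$, where they become
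$$v\in T_0(x),\qquad\Phi(G,\sigma,v^q)=\Phi(o).$$
The map $v\mapsto v^q$ from $T_0(x)$ to $T_0(x^q)$ has a fiber of length $q^k$ over zero. Since $\Phi$ is étale at $o$, the limit system has an isolated solution of multiplicity $q^k$.

As in Lemma 1.3, the family is quasi-finite and flat over $K[\varepsilon]$ near this solution. So (2) has isolated solutions of total multiplicity at least $q^k$ over the algebraic closure of $K(\varepsilon)$. Lemma 1.3 finishes the proof. ∎

**Corollary 3.4.** *If $d\ge1$ and (A1)–(A3) hold, then*
$$N(\mathcal P)\ge\max\Big(1,\frac{\min(l'+2,\,2d)}{4r}\Big)^k.$$

*Proof.* Put $y=(j+2)/2r$. If $y<2$, take $q=1$. Otherwise Bertrand's postulate gives a prime $q$ with $y/2<q\le y$. ∎

## 4. Solving the general Kontsevich's formula

Call a problem *admissible* if $d\ge1$ and (A1)–(A3) hold, or if $d=k=0$ and (A1) holds.

**Theorem 4.1** (Vanishing and growth). *Let $\mathcal P$ be a problem in $\mathbb P^r$, where $r\ge2$.*

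(a) *$N(\mathcal P)>0$ if and only if $\mathcal P$ is admissible.*

(b) *For any cross-ratio of $\mathcal P$ and any division of it into two pairs,*
$$N(\mathcal P)=\sum_{\mathcal P_1,\mathcal P_2\text{ admissible}}N(\mathcal P_1)\,N(\mathcal P_2),$$
*and every summand is positive.*

(c) *If $\mathcal P$ is admissible and $d\ge1$, then*
$$\Big(\frac d{500r^2}\Big)^k\le N(\mathcal P)\le4^l(rd)^k.$$

**Corollary 4.2.** *For fixed $r$, one can decide in time polynomial in $m$ and $l$ whether $N(\mathcal P)=0$.*

*Proof.* By Hall's theorem, (A1) says that the cross-ratios can be matched into the complement of any three marks. Condition (A2) is another matching problem, and (A3) is checked by sorting the $c_i$. ∎

**Example 4.3.** The conditions (A2) and (A3) have no counterpart in degree zero.

Take plane conics with point marks $1,\dots,5$, free marks $6,7$, and cross-ratios $\{1,2,3,4\}$ and $\{1,2,6,7\}$. Only (A2) fails, and $N=0$. Changing the first cross-ratio to $\{1,2,3,6\}$ gives $N=1$.

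For conics through four points of $\mathbb P^3$, only (A3) fails.

**Example 4.4** (The shape of the bounds). Let $k=0$, let all $c_i=1$, and assume (A1). The cross-ratios determine a finite number $\mu$ of configurations of marks. For each of them, linear algebra determines one map. Adding $k$ marks with $c_i=1$ that occur in no cross-ratio gives
$$N=\mu\,d^k.$$
The value $\mu=1$ occurs, and so do values exponential in $l$ [Si2]. Hence the power $d^k$ in (c) is optimal, and the upper bound needs a factor exponential in $l$.

*Proof of parts (a) and (b) of Theorem 4.1.* For $d=0$ the moduli space is $\overline M_{0,M}\times\mathbb P^r$. The integral vanishes unless $k=0$, and then Lemma 1.7(a) applies.

Let $d\ge1$. Admissible problems have $N>0$ by Corollary 3.4. For the converse, we go through the three conditions.

- If (A1) fails, some $t$ of the classes $X_\lambda$ are pulled back from a space of dimension less than $t$. So their product is zero.
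- If (A2) fails, some $t$ free marks are subject to fewer than $t$ equations. They can move while $f$ and the other marks stay fixed, so no solution is isolated.
- If (A3) fails, then $d<r$. Any $d+2$ points on a curve of degree $d$ are linearly dependent, and dependent tuples have codimension $r-d$ in $(\mathbb P^r)^{d+2}$. A general product of linear spaces of smaller dimension contains no such tuple.

This proves (a). Part (b) follows from (a) and Proposition 2.2. ∎

*Proof of the upper bound in part (c).* The $N(\mathcal P)$ solutions of (2) are isolated points of an intersection of divisors in $\mathbb P^{(r+1)d+r}\times(\mathbb P^1)^{m-3}$. Let $\xi$ and $\eta_i$ be the hyperplane classes, with $\eta_i=0$ for the three fixed marks. Bézout's theorem [Fu, §12.2] gives
$$N(\mathcal P)\le\int\prod_i(\xi+d\eta_i)^{c_i}\prod_{\lambda\in\Lambda}\sum_{i\in\lambda}\eta_i .$$
The last product has at most $4^l$ terms. Each nonzero term misses $k$ of the $\eta_i$, and each of these contributes a factor $c_id\le rd$. ∎

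*Proof of the lower bound in part (c).* Recall that $s=r+2$ and $a=3s+4\ge16$. Put
$$\beta(\nu)=\frac{(\nu+a)\,\nu^{2a/\nu}}{7a^2}.$$
The function $\nu^{1/\nu}$ decreases for $\nu\ge3$. So for $\nu\ge a^2/3$ we have $\nu^{2a/\nu}\le(a^2/3)^{6/a}\le6$. It follows that
$$\beta(\nu)\le1\quad\text{for }a^2/3\le\nu\le a^2,\qquad\beta(\nu)\le\nu/a^2\quad\text{for }\nu\ge a^2.\tag{9}$$

**Claim.** *If $\mathcal P$ has a good frame with exactly $\nu\ge a^2/3$ point marks, then $N(\mathcal P)\ge\beta(\nu)^k$.*

Such a problem is admissible, because the good frame gives (A1) and (A2), and (3) gives $d\ge r$. We use induction on $\nu$. For $\nu\le a^2$, the claim follows from part (a) and (9). Let $\nu>a^2$.

Suppose first that $\nu<s(l'+5)+3$. Together with (3) and $\nu>9s^2$, this gives
$$\min(l'+2,2d)\ge\frac\nu s-4\ge\frac{8\nu}{9s}.$$
Corollary 3.4 and (9) then yield $N(\mathcal P)^{1/k}\ge2\nu/(9rs)\ge\nu/a^2\ge\beta(\nu)$.

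Otherwise Proposition 2.5 applies. The numbers $\nu_i$ satisfy $a^2/3\le\nu_i\le\nu/2$ and $\nu_i+a\ge(\nu+a)/2$. Since $\nu\ge16$, we also have
$$\nu_i^{2a/\nu_i}\ge(\nu/2)^{4a/\nu}\ge\nu^{3a/\nu}.$$
Thus $2\beta(\nu_i)\ge\gamma$, where $\gamma=\beta(\nu)\,\nu^{a/\nu}$. Note that $\gamma\le\nu$ by (9). By induction,
$$N(\mathcal P)\ge\frac{\gamma^{k-3s}}{\nu}\ge\frac{\gamma^k}{\nu^{a-3}}=\beta(\nu)^k\,\nu^{ak/\nu-(a-3)}\ge\beta(\nu)^k .$$
The last step uses $k\ge\nu-3$ and $\nu\ge a$. This proves the claim.

Now let $\mathcal P$ be any admissible problem. By part (a), we may assume $k\ge1$ and $d>500r^2$.

Suppose two marks have codimensions strictly between $1$ and $r$. Vary these two codimensions in $[1,r]$, keeping their sum fixed. All resulting problems are admissible and have the same $d$ and $k$. Their numbers form a positive log-concave sequence, by the Khovanskii–Teissier inequality for nef classes [La, §1.6]. The minimum of such a sequence is attained at one of its ends. Repeating this, we may assume that $c_i\in\{0,1,r\}$ for all marks but at most one.

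Choose a good frame, and let $\nu$ be its number of point marks. There are at most $\nu+l'$ point marks in all, so
$$(r+1)d+r+k=\sum c_i\le k+3+l'+(r-1)(\nu+l'+1).$$
Hence $d\le\nu+l'+1$.

Put $\theta=N(\mathcal P)^{1/k}\ge1$. The claim gives $\nu\le7a^2\theta\le448r^2\theta$, and this inequality is trivial if $\nu<a^2/3$. Corollary 3.4 gives $d\le2r\theta$ or $l'\le4r\theta$. In both cases
$$d\le(448r^2+4r+1)\,\theta\le500r^2\theta.\qquad∎$$

Although the proof passes through problems with cross-ratios, the result applies to ordinary Gromov–Witten invariants.

**Corollary 4.5.** *Let $d\ge r\ge2$, and let $1\le c_i\le r$ satisfy $\sum_{i=1}^m(c_i-1)=(r+1)d+r-3$. Then*
$$\Big(\frac d{500r^2}\Big)^{m-3}\le\langle H^{c_1},\dots,H^{c_m}\rangle^{\mathbb P^r}_{0,d}\le(rd)^{m-3}.$$

*Proof.* Conditions (A1)–(A3) are empty, so Theorem 4.1(c) applies with $l=0$. ∎

For plane curves through $3d-1$ points, this recovers the estimate $\log N_d=3d\log d+O(d)$ of [DFI] for Kontsevich's numbers.

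### Further generalizations

I have not optimized the constant $500r^2$, and I do not know whether it can be made independent of $r$. The theorem also leaves the exponential factor undetermined. By Example 4.4, that factor must depend on the cross-ratio multiplicities.
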